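# Emergence of quantum chaos below the Åberg border in finite Fermi systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the interaction strength $U_c$ at which $n$ fermions on $m$ orbitals of spacing $\Delta$ become chaotic. We prove that almost every Fock state lies close to a rare state of the same energy containing a strongly coupled cluster, and that it inherits the spreading of that state. With the usual random-matrix assumption for strongly coupled levels, this gives $U_c\lesssim\Delta\ln^{5/2}m/(nm^3)$ in place of the accepted $\Delta/(n^2m)$. In a quantum dot of conductance $g$, the chaos threshold drops from $g^{2/3}\Delta$ to at most $g^{2/7}\Delta$, up to logarithms.

---

Wigner-Dyson (WD) level statistics is the standard signature of quantum chaos [1]. Free fermions with random orbital energies have Poisson statistics, and one would like to know how weak an interaction can change this. The basic setting for the question, in nuclei, atoms and quantum dots, is the two-body random interaction model [2].

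Jacquod and Shepelyansky [3], and earlier Åberg [4], compared the matrix element $U$ with the spacing of the states directly coupled to a typical Fock state. This places the border at $U_c\sim U_A=\Delta/(n^2m)$. Later work, based on Fock-space localization [5,6] and spectral diffusion [7], arrived at the same power law. The best present estimate at half filling is $U_c\sim\Delta/(m^3\ln^\mu m)$ with $-3/4\le\mu\le1$ [7,8]. The tree value $\mu=1$ [9] is regarded as the lowest border possible [8]. Rare regions are thought not to matter when all particles interact with each other [10].

Here we find that they lower the border by a power of $m$. The relevant regions are rare configurations in Fock space, and they occur in a typical sample. We borrow three ideas: a small chaotic cluster can start an avalanche [11], it may be a fluctuation of the state rather than of the disorder [12], and diagonal matrix elements shift resonances [7]. The new ingredients are the construction of such clusters (Theorem 1) and an inequality that transfers their effect to typical states (Theorem 2).

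Both theorems are proved for the full model. The avalanche that connects them, and the passage to WD statistics, are physical derivations and not theorems. They assume, as do Refs. [3,7,11], that levels with many resonant couplings mix as in random matrix theory (RMT), at golden-rule rates.

We set $\Delta=1$ and consider $n\le m/2$ fermions with

$$H=\sum_i\epsilon_in_i+\sum_{i<j,\;p<q}V_{ij,pq}\,c_i^\dagger c_j^\dagger c_qc_p .\tag{1}$$

The $\epsilon_i$ are independent and uniform in $[0,m]$. The matrix $V$ belongs to the Gaussian orthogonal ensemble (Ref. [3] used a box distribution). Its off-diagonal variance is $U^2$, and $J_{ij}=V_{ij,ij}$ has variance $u^2=2U^2$. For Fock states $\sigma,\tau$ we write $E_\sigma=H_{\sigma\sigma}$, and $d(\sigma,\tau)$ is the number of particles that must be moved to turn one into the other. The abbreviation w.h.p. means with probability tending to one as $m\to\infty$, and $C$ denotes constants.

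We begin with the middle of the spectrum. The model has of order $m^4$ two-body transitions, whose energy mismatches are spaced by $m^{-3}$. Rearranging the other particles can shift a mismatch by an amount of order $Un$. Resonances therefore exist *somewhere* on the energy shell once $Un\gtrsim m^{-3}$. We shall derive that, up to logarithms, this suffices for chaos:

$$U_c\lesssim U_*=C\,\frac{\ln^{5/2}m}{n\,m^3},\qquad C\ln^3m\le n\le m/2 .\tag{2}$$

At half filling this replaces $m^{-3}$ by $m^{-4}$. In a dilute system the improvement approaches a factor $m^2$.

To define the cluster, take $k$ disjoint quadruples of orbitals $a=(a_1,a_2,a_3,a_4)$, with signs $s_i=+,+,-,-$ and mismatches $\omega_a=\sum_{i\in a}s_i\epsilon_i$. Put two particles on each, either on $a_1,a_2$ ($Z_a=1$) or on $a_3,a_4$ ($Z_a=-1$). We call this a *seed*, and the remaining particles *spectators*. Substituting $n_i=(1+s_iZ_a)/2$ gives the restriction of $H$ to these $2^k$ states exactly. Up to a constant, it reads in Pauli matrices

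$$H_s=\sum_a(h_aZ_a+t_aX_a)+\sum_{a<b}K_{ab}Z_aZ_b,\qquad h=\frac\omega2+y+\sum_{\text{spectators }p}x_p ,\tag{3}$$

where $t_a=\pm V_{a_1a_2,a_3a_4}$ and

$$K_{ab}=\tfrac14\sum_{i\in a,\,j\in b}s_is_jJ_{ij},\qquad (x_p)_a=\tfrac12\sum_{i\in a}s_iJ_{ip},$$

$$y_a=\tfrac12(J_{a_1a_2}-J_{a_3a_4})+\tfrac14\sum_{b\ne a}\;\sum_{i\in a,\,j\in b}s_iJ_{ij}.$$

These are orthogonal combinations of the $J_{ij}$. If the quadruples are selected using only the $\epsilon_i$, they are therefore independent Gaussians, with variances $u^2$, $u^2$ and $(k-\frac12)u^2$.

A Fock state is *active* if it contains a seed whose field has Euclidean norm $|h|\le10ku$. The fields $h_a$ are then typically no larger in order than the exchange fields $u\sqrt k$.

**Theorem 1.** *Fix $A\ge2$ and let $k=\lceil A\ln m\rceil$. For a large enough constant $C_0$, put*

$$D=\left\lceil C_0\left(\sqrt{kn}+\frac{k^{3/2}}{Um^3}\right)\right\rceil .\tag{4}$$

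*Suppose $D\le n/40$ and $U\le U_A$, and let $\sigma$ be any Fock state chosen independently of the disorder. Then w.h.p. there is an active state $\tau$ with $d(\sigma,\tau)\le D$ and $|E_\tau-E_\sigma|\le U$. Its quadruples depend only on the $\epsilon_i$.*

*Conversely, if $Unm^3\sqrt{\ln m}\to0$, then $\max_{\tau\ne\tau'}|H_{\tau\tau'}|/|E_\tau-E_{\tau'}|\to0$ in probability.*

*Proof.* We first need a counting fact. Take $r=4$ or $6$ disjoint groups, each of order $m$ orbitals. Assign a target to each $r$-tuple having one orbital in every group. The targets must be independent of the energies in the groups, and lie where the density of the signed sum $\sum\pm\epsilon_i$ is of order $1/m$. Let $Y$ count the tuples whose sum is within $\delta\le1$ of the target, so that $\mathbb EY\asymp\delta m^{r-1}$.

Disjoint tuples are independent. There are $O(m^{2r-1})$ pairs of distinct overlapping tuples. Each member of such a pair has an orbital missing from the other, so both succeed with probability at most $(2\delta/m)^2$. The mean number of successful overlapping pairs is thus $O((\mathbb EY)^2/m)$. By Chebyshev's inequality, $Y\ge\mathbb EY/2$ w.h.p. whenever $\mathbb EY\to\infty$.

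The hypothesis $D\le n/40$ implies $U\ge m^{-4}$ and $D\ge C_0k$. Put $L=D-2k-6\ge D/2$. Remove $D$ particles from $\sigma$, and form three disjoint pools of $\lfloor m/6\rfloor$ orbitals that are empty in $\sigma$. Make these choices without looking at the disorder. We reinsert the particles in three steps, one for each pool. All bounds below hold w.h.p.

*(i) Building the seed.* Apply the counting fact with $r=4$, zero targets and $\delta=Ck/m^3$. Since $k^2/m\to0$, it gives $k$ disjoint quadruples with $|\omega_a|\le Ck/m^3$. Fill them with $Z_a=1$.

The Gaussian bound $\Pr(\chi_k^2>4k)\le e^{-0.8k}$ shows that $|x_p|\le2u\sqrt k$ for all orbitals $p$ outside the seed. It also bounds the field at this stage:

$$|h^{(0)}|\le Ck^{3/2}/m^3+2u\sqrt{kn}<uL/4 .$$

*(ii) Steering the field and the energy.* Insert $L$ particles one at a time. After $j$ insertions, write the one-body energy still missing relative to $\sigma$ as $(L-j+6)m/2+e_j$. By the law of large numbers, $|e_0|\le km+o(Dm)\le Lm/4$.

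Take two previously unused candidate orbitals, from the top quarter of the band if $e_j>0$ and from the bottom quarter otherwise. The pool has about $m/24>2L$ orbitals of each kind. Occupy the candidate with the smaller $h^{(j)}\cdot x_p$. Each step changes $e_j$ by an amount between $m/4$ and $m/2$, directed towards zero. Hence $|e_L|\le m/2$.

The vectors $x_p$ of the two candidates are independent of the past. The chosen vector therefore has component $u\xi_j$ along $h^{(j)}$, where the $\xi_j$ are independent minima of two standard Gaussians, with mean $-1/\sqrt\pi$. From $|h+x|\le|h|+(2h\cdot x+|x|^2)/(2|h|)$ we get

$$|h^{(j+1)}|\le|h^{(j)}|+u(\xi_j+\tfrac14)\qquad\text{if }|h^{(j)}|\ge8ku .$$

The mean of $\xi_j+\frac14$ is below $-\frac14$, so the field must enter the ball of radius $8ku$. Counting from its last visit to that ball,

$$|h^{(L)}|\le8ku+2u\sqrt k+u\max_{j\le L}\sum_{i=j}^{L-1}(\xi_i+\tfrac14).$$

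The maximum is dominated in law by the supremum of a random walk with negative drift, which is finite almost surely. Thus $|h^{(L)}|\le9ku$.

*(iii) Returning to the shell.* The last six particles must supply a one-body energy between $2.5m$ and $3.5m$. All entries of $V$ are $O(U\sqrt{\ln m})$, so for $U\le U_A$ every Fock state has interaction energy $o(1)$. The condition $E_\tau=E_\sigma$ therefore defines targets in $[2m,4m]$, independent of the energies in the third pool.

The counting fact with $r=6$ and $\delta=U$ applies, because $Um^5\ge m$. The six particles change $|h|$ by at most $12u\sqrt k<ku$, so $\tau$ is active.

For the converse, coupled states differ by at most two particles. Both $H_{\tau\tau'}$ and the interaction part of $E_\tau-E_{\tau'}$ are sums of $O(n)$ entries of $V$, and so are $O(Un\sqrt{\ln m})$. The one-body part is one of $O(m^4)$ random variables of density at most $1/m$. The probability that any of these has modulus below $x/m^3$ is $O(x)$, which proves the claim. ∎

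We now follow the spreading of an active state, and here the RMT assumption enters. In (3) a spin flip has matrix element of order $U$ and costs an energy of order $U\sqrt k$. Each spin configuration thus has of order $\sqrt k\gg1$ resonant neighbours. The seed is a quantum spin glass far above its own chaos border [7,13]. It has $2^k$ mixed levels in a band of width $\sim kU$, with spacing $\delta_s\sim kU2^{-k}$.

Take seven spectators with total energy near the middle of its range. Send one to a prescribed empty orbital and the other six anywhere. By the counting fact, of order $Um^5\ge m$ such moves conserve the energy to within $U$.

To bound the amplitude $t$ of a move, let one particle travel through five empty orbitals, displacing one of the other six at each of its six collisions. These collisions can occur in only one order. The product of their six matrix elements is uncorrelated with every other term of the same or lower order, so it cannot be cancelled. The five denominators are $O(m)$, and hence

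$$t\gtrsim U(U/m)^5\ge Um^{-25}.$$

The move also changes $h$ by a random vector $x$ with components of order $U$. This spreads each eigenstate of the seed over an energy interval $\sim U\sqrt k$, which holds $M\sim2^k/\sqrt k$ new eigenstates. The ratio of the matrix element between eigenstates to their spacing is therefore

$$\frac{t}{\sqrt M\,\delta_s}\gtrsim\frac{2^{k/2}}{k^{3/4}m^{25}} .\tag{5}$$

For $A=80$ this exceeds $m^2$, so the two spectator configurations are fully mixed. The conclusion does not depend on the details: any loss by a power of $m$, or a seed with only $2^{\gamma k}$ accessible levels for some $\gamma>0$, is absorbed by increasing $A$.

The process can be repeated, provided the seed stays active. We have $|h+x|^2-|h|^2=2h\cdot x+|x|^2$. At $|h|\sim10ku$ both terms are of order $kU^2$, and the first is a centred Gaussian. A finite fraction of the moves therefore keeps the state active. The sign of the small energy mismatch can likewise be chosen to keep the seed in the bulk of its band.

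At each generation use seven new spectators, and two new prescribed orbitals reserved for that generation. After $j$ generations at least $2^j$ distinct configurations are mixed. Every step is a real transition that changes the state of the seed, so the cancellations between virtual processes discussed in [6,7] do not arise. Each step also reduces the level spacing, as in other avalanches [11,14]. The process runs until a finite fraction of the spectators has moved.

To quantify the spreading, let $P_\lambda$ be the spectral projectors of $H$ and define

$$\|v\|_{E,w}=\sum_{|\lambda-E|\le w}|P_\lambda v| .\tag{6}$$

This is close to 1 for a state localized on one level in the window. It is of order $\sqrt{\mathcal N}$ for a state spread over $\mathcal N$ such levels. For the state $\tau$ of Theorem 1, the avalanche gives

$$\ln\|\tau\|_{E_\sigma,U}\ge\kappa n\tag{7}$$

with a constant $\kappa>0$.

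Active states are rare, so one might expect typical states to be unaffected. In extended systems this question has been debated [12,15]. In the model (1), an exact inequality ties the two kinds of states together. Write $\chi=\|\sigma\|_{E_\sigma,2w}$ and $[z]^+=\max(z,0)$.

**Theorem 2.** *Fix any $\epsilon_i\in[0,m]$, and let $2\le n\le m/2$, $0<U\le1$ and $w\ge U$. For every Fock state $\sigma$, the average over $V$ satisfies*

$$\mathbb E\,[\ln\chi]^+\ \ge\ \mathbb E\max_\tau\left[\ln\|\tau\|_{E_\sigma,w}-d(\sigma,\tau)\ln\frac{m^{11}}U\right]^+-1 .\tag{8}$$

*Proof.* A small rotation of the orbitals admixes every $\tau$ to $\sigma$ while leaving the ensemble almost unchanged. We use Thouless's parametrization of Slater determinants and a logarithmic average in the spirit of Herman [16].

Let $B_{fi}$, for $i\in\sigma$ and $f\notin\sigma$, be independent centred Cauchy variables of width $\theta=Um^{-11}$. There are at most $m^2/4$ of them. Put

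$$\phi=\prod_{i\in\sigma}\Big(c_i^\dagger+\sum_{f\notin\sigma}B_{fi}c_f^\dagger\Big)|0\rangle .$$

Fix $H$ and $\tau$, and define the real linear functional $\ell(v)=\sum\langle P_\lambda\tau|v\rangle/|P_\lambda\tau|$. The sum runs over $|\lambda-E_\sigma|\le w$ with $P_\lambda\tau\ne0$. Then $|\ell(v)|\le\|v\|_{E_\sigma,w}$, with equality for $v=\tau$.

The polynomial $\ell(\phi)$ is affine in each $B_{fi}$. If $\tau$ is obtained from $\sigma$ by the $d=d(\sigma,\tau)$ moves $i_j\to f_j$, the coefficient of $\prod_jB_{f_ji_j}$ is $\pm\ell(\tau)$. For real $\alpha,\beta$,

$$\mathbb E\ln|\alpha+\beta B_{fi}|=\tfrac12\ln(\alpha^2+\theta^2\beta^2)\ge\max\big(\ln|\alpha|,\ \ln|\theta\beta|\big).$$

Average the entries one at a time, using the second bound for the $d$ entries $B_{f_ji_j}$ and the first bound for all others. This gives

$$\mathbb E_B\ln\|\phi\|_{E_\sigma,w}\ge\ln\|\tau\|_{E_\sigma,w}+d\ln\theta .$$

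Hadamard's inequality gives $|\phi|^2\le\prod(1+B_{fi}^2)$. Since $\mathbb E\ln(1+B_{fi}^2)=2\ln(1+\theta)$, we have $\mathbb E_B\ln|\phi|\le m^2\theta$. As $\tau$ was arbitrary, the unit vector $\psi=\phi/|\phi|$ obeys

$$\mathbb E_B\big[\ln\|\psi\|_{E_\sigma,w}\big]^+\ge\max_\tau\big[\ln\|\tau\|_{E_\sigma,w}+d(\sigma,\tau)\ln\theta\big]^+-m^2\theta .\tag{9}$$

It remains to replace $\psi$ by $\sigma$. Fix $B$. Its singular value decomposition shows that $\psi=\pm\hat R\sigma$, where $\hat R$ is induced by an orbital rotation $R$. The rotation angles are the arctangents of the singular values, so $\|R-1\|\le\|B\|$. Let $H'=\hat R^TH\hat R$.

The two-body matrix of $H'$ has the same law as $V$. Its one-body matrix differs from $\mathrm{diag}(\epsilon_i)$ by a symmetric matrix $b$ with $\|b\|\le2m\|B\|$. At fixed particle number, $b$ acts exactly as the two-body matrix

$$Q=\frac{b\otimes1+1\otimes b}{n-1},\qquad\|Q\|_{\rm HS}\le2\sqrt2\,m^2\|B\| .$$

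Thus $H'$ has the law of (1) with $V$ replaced by $V+Q$. The density of $V$ is proportional to $\exp(-\mathrm{tr}V^2/4U^2)$. The total variation distance between the laws of $H$ and $H'$ is therefore at most $\|Q\|_{\rm HS}/(2\sqrt\pi\,U)\le m^2\|B\|/U$.

The centre of the window moves by $|H'_{\sigma\sigma}-H_{\sigma\sigma}|\le2n\|H\|\|B\|$. We have $\mathbb E\|H\|\le nm+\binom n2\mathbb E\|V\|_{\rm HS}\le m^4/8$, so this shift exceeds $w$ with probability at most $m^5\|B\|/(8U)$. When it does not, $\|\psi\|_{E_\sigma,w}$ is at most the value of $\chi$ for $H'$.

For unit vectors, the positive part of the logarithm of (6) lies between $0$ and $\frac12\ln\binom mn\le m/2$. After averaging over $V$, the left side of (9) therefore exceeds $\mathbb E[\ln\chi]^+$ by at most

$$\frac m2\,\mathbb E_B\min\Big(1,\frac{m^5\|B\|}U\Big)\le\frac m2\sqrt{\frac{m^5}U}\sum_{f,i}\mathbb E|B_{fi}|^{1/2}\le\frac{\sqrt2}8 ,$$

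where we used $\mathbb E|B_{fi}|^{1/2}=\sqrt{2\theta}$. Since $\sqrt2/8+m^2\theta<1$, (8) follows. ∎

The maximum in (8) is inside the average, so $\tau$ may depend on the disorder. Take $w=U$, choose $\tau$ by Theorem 1, and insert (7). Since $U\ge m^{-4}$,

$$\mathbb E\,[\ln\chi]^+\ge(1-o(1))\,(\kappa n-15D\ln m)-1 .\tag{10}$$

This is of order $n$ when $D\le\kappa n/(30\ln m)$. By (4), that holds for $n\ge C\ln^3m$ and $U_*\le U\le U_A$. A typical Fock state then overlaps exponentially many eigenstates within $2U$ of its own energy, whereas the tree picture predicts $\chi\approx1$ for $U\ll U_A/\ln m$. The two theorems alone show that this picture requires the spreading of $\tau$ to stop at $\ln\|\tau\|_{E_\sigma,U}=O(D\ln m)$, despite the arbitrarily large margin in (5).

The level statistics follows from the golden rule. A chain of $D$ collisions, ordered as above, couples $\sigma$ to the mixed states with amplitude at least $e^{-CD\ln m}$. For $U\ge U_*$ this gives $\sigma$ a width much larger than their spacing, which is exponentially small in $n$. Any few-particle move on the shell can then occur by entering the active region, making the move and returning. Such moves connect the shell, so its Thouless energy satisfies

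$$E_{\rm Th}\gtrsim e^{-CD\ln m}.\tag{11}$$

If the constant in (2) is large enough, this is exponentially larger than the many-body level spacing. That is the condition for WD statistics, and it completes the derivation of (2).

By the converse in Theorem 1, no pair of directly coupled states is resonant once $U\ll U_*/\ln^3m$. No mechanism that starts from direct resonances can therefore improve the powers in (2). We do not claim to have established localization below that point.

The same construction applies near the Fermi level, at the level of scaling estimates. Put $U=1/g$ and $k\sim\ln g$, with $m\sim g$ orbitals as in a metallic dot. At temperature $T$ there are $\sim T$ quasiparticles, the entropy is $\sim T$, and the excitation energy is $\delta E\sim T^2$. The mean field of the filled sea is included in the $\epsilon_i$.

The seed need not lie in the thermal window. Annihilating $D$ particle-hole pairs releases an energy $\sim DT$, which can lift $2k$ particles to a height $\varepsilon\sim DT/k$. In (4) we then replace $m$ by $\varepsilon$ and $n$ by $T$. The term $\sqrt{kT}$ is negligible, and the other term requires

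$$D^4\gtrsim k^{9/2}g/T^3 .$$

The tunnelling cost must stay below the entropy, which allows $D$ up to a small multiple of $T/\ln g$. Together these give $T^7\gtrsim g\ln^{17/2}g$. At such temperatures a group of ten thermal particles, with one destination prescribed, has $\sim T^8/g\gg1$ moves on the shell. Their amplitudes are powers of $g$, so the avalanche proceeds as before. Restoring $\Delta$,

$$T_{ch}\lesssim\Delta\,g^{1/7}\ln^{17/14}g,\qquad\delta E_{ch}\lesssim\Delta\,g^{2/7}\ln^{17/7}g .\tag{12}$$

These powers also exhaust the mechanism. Every quasiparticle on the shell has energy below $\delta E$, so the smallest mismatch is $\sim\delta E^{-3}$. There are $O(\sqrt{\delta E})$ quasiparticles to shift it, each by $\sim1/g$. Direct resonances thus disappear for $\delta E\ll g^{2/7}$, up to logarithms.

For metallic quantum dots, where $g$ is the conductance, (12) lies below the border $g^{2/3}\Delta$ of Refs. [3,7]. It also lies below the single-quasiparticle scale $\Delta\sqrt{g/\ln g}$ of Ref. [5]. The result is asymptotic. A seed needs many more particles than were used in the diagonalizations of [3,8], so it does not conflict with those data. It has no bearing on dots with $g\sim100$ either. The scale $U_A$ still marks where a typical state acquires direct resonances, and below it relaxation may be as slow as (11) allows.

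In conclusion, we have proved that resonant clusters lie near almost every Fock state far below the Åberg border, and that their spreading is passed on to typical states. Under the usual RMT assumption, chaos then sets in as soon as resonances appear anywhere on the energy shell, up to logarithms. A mathematical proof of the avalanche estimate (7) would make (10) unconditional. That proof, and a matching lower bound on $U_c$, remain open.

---

[1] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] J. B. French and S. S. M. Wong, Phys. Lett. B **33**, 449 (1970); O. Bohigas and J. Flores, Phys. Lett. B **34**, 261 (1971).

[3] Ph. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **79**, 1837 (1997).

[4] S. Åberg, Phys. Rev. Lett. **64**, 3119 (1990).

[5] B. L. Altshuler, Y. Gefen, A. Kamenev and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

[6] I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. B **93**, 125419 (2016).

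[7] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov and A. L. Burin, Ann. Phys. (Berlin) **529**, 1600360 (2017).

[8] J.-N. Herre, J. F. Karcher, K. S. Tikhonov and A. D. Mirlin, arXiv:2302.06581.

[9] V. B. Bulchandani, D. A. Huse and S. Gopalakrishnan, arXiv:2112.14762.

[10] S. Gopalakrishnan and D. A. Huse, arXiv:1901.04505. Seeds of logarithmic size appear there for rapidly decaying power-law interactions.

[11] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[12] W. De Roeck, F. Huveneers, M. Müller and M. Schiulaz, Phys. Rev. B **93**, 014203 (2016).

[13] B. Georgeot and D. L. Shepelyansky, Phys. Rev. Lett. **81**, 5129 (1998); A. L. Burin, Ann. Phys. (Berlin) **529**, 1600292 (2017).

[14] D. J. Luitz, F. Huveneers and W. De Roeck, Phys. Rev. Lett. **119**, 150602 (2017).

[15] K. Agarwal *et al.*, arXiv:1611.00770.

[16] D. J. Thouless, Nucl. Phys. **21**, 225 (1960); M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
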